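\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{remark} \newtheorem{remark}{Remark}}

\newcommand\bbR{\mathbb{R}}
\newcommand\bb{\boldsymbol{b}}
\newcommand\be{\boldsymbol{e}}
\newcommand\bmo{\boldsymbol{m}}
\newcommand\br{\boldsymbol{r}}
\newcommand\bv{\boldsymbol{v}}
\newcommand\bw{\boldsymbol{w}}
\newcommand\bA{\mathbf{A}}
\newcommand\bC{\mathbf{C}}
\newcommand\bI{\mathbf{I}}
\newcommand\bJ{\mathbf{J}}
\newcommand\He{\mathit{He}}
\newcommand\RM{\mathcal{R}_M}
\newcommand\avg[1]{\left\langle #1 \right\rangle}

\numberwithin{equation}{section}

\title{A Short Proof of the Globally Hyperbolic Regularization of
  Grad's Moment System in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Cai, Fan and Li computed the characteristic polynomial of the 1D Grad's
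  moment system of any order, and deduced that exactly one modification of
  its last equation places the characteristic speeds at the Gauss--Hermite
  points. We give a short proof of these results. If a closure is written as
  $\int \chi\, \partial_x f \,\mathrm{d}\xi = 0$ with a monic polynomial
  $\chi$, then $\chi$ is the characteristic polynomial. One application of
  the product rule puts both Grad's closure and the regularized closure in
  this form. The argument needs no entry of the coefficient matrix, and it
  also yields the eigenvectors.
\end{abstract}

\section{Introduction}
The moment method of Grad \cite{Grad} approximates the Boltzmann equation by
a first order system for finitely many Hermite coefficients of the
distribution function. Such a system may lose its hyperbolicity away from
equilibrium \cite{Muller}. In one dimension, Cai, Fan and Li \cite{CFL}
located the cause and removed it. They showed that, of the coefficients
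$f_3, \dots, f_M$, only the last two enter the characteristic polynomial.
They then found the unique change of the last equation which cancels these
two contributions and thus makes the system globally hyperbolic. Their proof
differentiates a determinant with respect to each coefficient, evaluates five
families of minors, and obtains the cancellation from a recursion for
tridiagonal determinants.

Other approaches have appeared since. The coefficient matrix is of Hessenberg
type, and Christlieb et al.\ \cite{Christlieb} obtain its characteristic
polynomial by computing the associated polynomial sequence row by row. For
the regularized system, the simplest earlier proof known to us is that of
\cite{Framework, Projection}. There the matrix is factorized as
$\mathbf{D}^{-1}\mathbf{M}\mathbf{D}$, where $\mathbf{D}$ collects the
Hermite coefficients of $\partial_x f$, and $\mathbf{M}$ is the tridiagonal
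matrix of the Hermite recurrence, whose spectrum is known. The factorization
gives the speeds of the regularized system. Grad's characteristic polynomial
and the uniqueness need further arguments.

In this paper all three results are read off from the closure relation. We
use two facts, both of them known. The first is the formula for the Hermite
coefficients of $\partial_x f$ \cite{NRxx_new, Framework}. The second is that
a closed system has a companion matrix when it is written in the monomial
moments; see e.g.\ \cite{Huang, Li, Yilmaz}. Two works are especially close
to ours. Li, Li and Zheng \cite{Li} close the moment equations by an ansatz
for $\partial_x f$, and note that such a system is determined by its
characteristic polynomial. To identify their model with that of \cite{CFL},
they take the speeds of the latter as known. Yilmaz, Oblapenko and Torrilhon
\cite{Yilmaz} write Grad's closure as the vanishing of a Hermite moment, and
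remark that the characteristic polynomial is a Hermite polynomial when the
weight is a global equilibrium.

Our observation is that the two facts already suffice for the local weight.
Its variation contributes only multiples of $\partial_x u$ and
$\partial_x \theta$, and these are themselves moments of $\partial_x f$, of
degrees one and two. Hence the proofs involve no minors, no induction over
the rows, and no tridiagonal matrix. The coefficients $f_3, \dots, f_{M-2}$
do not have to cancel, because they never appear.

The paper is organized as follows. Section \ref{sec:moment} sets up the
moment equations. Grad's characteristic polynomial is obtained in Section
\ref{sec:Grad}. Section \ref{sec:hyperbolic} treats the regularized system,
its uniqueness and its eigenvectors, and Section \ref{sec:conclusion}
concludes.

\section{The moment method in kinetic theory} \label{sec:moment}

\subsection{The Boltzmann equation and its moments}
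The collision term contributes no derivatives to the moment equations, so we
omit it and consider
\[
  \partial_t f + \xi\, \partial_x f = 0, \qquad f = f(t,x,\xi), \quad
  \xi \in \bbR.
\]
Write $\avg{g} = \int_{\bbR} g \,\mathrm{d}\xi$ and $m_k = \avg{\xi^k f}$.
The density, velocity and temperature are defined by
\begin{equation} \label{eq:macro}
  m_0 = \rho, \qquad m_1 = \rho u, \qquad m_2 = \rho(u^2 + \theta),
\end{equation}
and we always assume $\rho > 0$ and $\theta > 0$. Fix $M \geqslant 2$, and
put $\bv(\xi) = (1, \xi, \dots, \xi^M)^T$ and $\bmo = \avg{\bv f}$. The first
$M+1$ moment equations are
\begin{equation} \label{eq:moments}
  \partial_t \bmo + \avg{\xi \bv\, \partial_x f} = 0, \qquad \text{that is,}
  \qquad \partial_t m_k + \partial_x m_{k+1} = 0, \quad
  0 \leqslant k \leqslant M.
\end{equation}

\subsection{The moment method}
Let $\He_k$ be the monic Hermite polynomial of degree $k$ for the weight
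$e^{-\xi^2/2}$, and set
$P_k(\xi) = \theta^{k/2} \He_k\big((\xi-u)/\sqrt{\theta}\big)$. The usual
generating function reads
\begin{equation} \label{eq:gen}
  \sum_{k \geqslant 0} \frac{P_k(\xi)}{k!} z^k
  = \exp \left( (\xi - u) z - \tfrac{1}{2} \theta z^2 \right).
\end{equation}
Each $P_k$ is monic in $\xi$, with $P_1 = \xi - u$ and
$P_2 = (\xi-u)^2 - \theta$. Grad's expansion and its coefficients are
\begin{equation} \label{eq:fk}
  f = \frac{e^{-(\xi-u)^2/(2\theta)}}{\sqrt{2\pi\theta}}
    \sum_k \frac{f_k}{\theta^k} P_k,
  \qquad f_k = \frac{1}{k!} \avg{P_k f}.
\end{equation}
By \eqref{eq:macro}, $f_0 = \rho$ and $f_1 = f_2 = 0$. Terms with a negative
index are zero. The equations \eqref{eq:moments} involve only
\[
  \bw = (\rho, u, \theta, f_3, \dots, f_M)^T \quad \text{and} \quad f_{M+1}.
\]
We may therefore stop the sum in \eqref{eq:fk} at $k = M+1$, and regard $\bw$
and $f_{M+1}$ as arbitrary smooth functions with $\rho, \theta > 0$. No
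question of convergence arises, and $f$ need not be positive.

For $k \geqslant 3$, \eqref{eq:fk} shows that $f_k - m_k / k!$ is a smooth
function of $m_0, \dots, m_{k-1}$. Thus $\bmo \mapsto \bw$ is a change of
variables, and $\bJ = \partial \bw / \partial \bmo$ is lower triangular with
diagonal $(1, 1/\rho, 1/\rho, 1/3!, \dots, 1/M!)$. Likewise,
$m_{M+1} - (M+1)!\, f_{M+1}$ is a function of $\bw$. So there is a unique
matrix $\bA_M = \bA_M(\bw)$ such that, identically,
\begin{equation} \label{eq:A}
  \bJ \avg{\xi \bv\, \partial_x f}
  = \bA_M\, \partial_x \bw + \kappa\, \partial_x f_{M+1}\, \be_{M+1}.
\end{equation}
Here $\be_j$ is the $j$-th unit vector of $\bbR^{M+1}$, and $\kappa = M+1$
(for $M = 2$, $\kappa = 6/\rho$). Multiplied by $\bJ$, the equations
\eqref{eq:moments} become
\begin{equation} \label{eq:open}
  \partial_t \bw + \bA_M\, \partial_x \bw
  + \kappa\, \partial_x f_{M+1}\, \be_{M+1} = 0.
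\end{equation}
Setting $f_{M+1} = 0$ gives \emph{Grad's moment system}, so $\bA_M$ is the
matrix studied in \cite{CFL}. Its entries are not used in our proofs; they
are recovered in Remark \ref{rem:entries}.

More generally, by a \emph{closure} we mean a relation
\begin{equation} \label{eq:closure}
  \partial_x f_{M+1} = \bb(\bw)^T \partial_x \bw.
\end{equation}
It turns \eqref{eq:open} into a closed system with the coefficient matrix
$\bA_M + \kappa\, \be_{M+1} \bb^T$. Closures thus correspond exactly to
modifications of the last row of $\bA_M$, and Grad's closure is $\bb = 0$.

\section{Hyperbolicity of Grad's moment systems} \label{sec:Grad}
A quasilinear system is hyperbolic if its coefficient matrix is
diagonalizable over $\bbR$, and strictly hyperbolic if the eigenvalues are
real and distinct. For Grad's system the eigenvalues are described by the
following theorem, in which $|\cdot|$ is the determinant.

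\begin{theorem}[{\cite[Theorem 1 and Corollary 1]{CFL}}] \label{thm:Grad}
For every $M \geqslant 2$,
\begin{equation} \label{eq:cp}
  |\lambda \bI - \bA_M| = P_{M+1}(\lambda) - \frac{(M+1)!}{2\rho}
  \big[ f_{M-1} P_2(\lambda) + 2 f_M P_1(\lambda) \big].
\end{equation}
\end{theorem}

The proof rests on two lemmas.

\begin{lemma} \label{lem:product}
For $s = t, x$ and $0 \leqslant k \leqslant M+1$,
\begin{equation} \label{eq:product}
  \frac{1}{k!} \avg{P_k\, \partial_s f}
  = \partial_s f_k + f_{k-1}\, \partial_s u
  + \frac{1}{2} f_{k-2}\, \partial_s \theta.
\end{equation}
In particular, $\avg{P_1\, \partial_s f} = \rho\, \partial_s u$ and
$\avg{P_2\, \partial_s f} = \rho\, \partial_s \theta$.
\end{lemma}

\begin{proof}
Applying $\partial_s$ to \eqref{eq:gen} multiplies it by
$-z\, \partial_s u - \frac{1}{2} z^2 \partial_s \theta$. Comparing the
coefficients of $z^k$ and integrating against $f$, we get
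$\avg{f\, \partial_s P_k} / k! = -f_{k-1}\, \partial_s u - \frac{1}{2}
f_{k-2}\, \partial_s \theta$. Now \eqref{eq:product} is the product rule for
$f_k = \avg{P_k f} / k!$.
\end{proof}

\begin{lemma} \label{lem:companion}
Let $\chi(\xi)$ be a monic polynomial of degree $M+1$ whose coefficients
depend on $\bw$. If the closure \eqref{eq:closure} can be written as
$\avg{\chi\, \partial_x f} = 0$, then its coefficient matrix has the
characteristic polynomial $\chi$.
\end{lemma}

\begin{proof}
Let $\bC$ be the companion matrix of $\chi$, that is,
\begin{equation} \label{eq:C}
  \xi \bv(\xi) = \bC \bv(\xi) + \chi(\xi)\, \be_{M+1}.
\end{equation}
Under the closure,
$\avg{\xi \bv\, \partial_x f} = \bC\, \partial_x \bmo
= \bC \bJ^{-1} \partial_x \bw$. Insert this into \eqref{eq:A}. Since
$\partial_x \bw$ is arbitrary,
\begin{equation} \label{eq:similar}
  \bA_M + \kappa\, \be_{M+1} \bb^T = \bJ \bC \bJ^{-1},
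\end{equation}
and the characteristic polynomial of $\bC$ is $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Grad}]
Denote the right hand side of \eqref{eq:cp} by $\chi_G(\lambda)$. It is monic
of degree $M+1$, because $M \geqslant 2$. By Lemma \ref{lem:product} with
$k = M+1$, $2$ and $1$,
\begin{equation} \label{eq:key}
\begin{split}
  (M+1)!\, \partial_x f_{M+1}
  &= \avg{P_{M+1}\, \partial_x f} - \frac{(M+1)!}{2}
    \big[ f_{M-1}\, \partial_x \theta + 2 f_M\, \partial_x u \big] \\
  &= \avg{\chi_G\, \partial_x f}.
\end{split}
\end{equation}
So Grad's closure is $\avg{\chi_G\, \partial_x f} = 0$, and Lemma
\ref{lem:companion} applies.
\end{proof}

In \cite{CFL} the result is first stated for the dimensionless matrix
$\tilde{\bA}_M = \theta^{-1/2} \boldsymbol{\Lambda} (\bA_M - u \bI)
\boldsymbol{\Lambda}^{-1}$, where $\boldsymbol{\Lambda}$ is an invertible
diagonal scaling. Replacing $\lambda$ by $u + \lambda \sqrt{\theta}$ in
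\eqref{eq:cp} and dividing by $\theta^{(M+1)/2}$ gives that form.

\begin{corollary}
With $g_j = f_j / (\rho \theta^{j/2})$,
\[
  \big| \lambda \bI - \tilde{\bA}_M \big| = \He_{M+1}(\lambda)
  - \frac{(M+1)!}{2} \big[ (\lambda^2 - 1) g_{M-1} + 2 \lambda g_M \big].
\]
\end{corollary}

\begin{remark} \label{rem:entries}
To confirm that $\bA_M$ is the matrix printed in \cite{CFL}, we repeat the
standard derivation of the explicit equations \cite{NRxx_new, Projection}.
Let $\mathrm{D} = \partial_t + u \partial_x$ and
$E_k = \avg{P_k (\partial_t f + \xi \partial_x f)} / k!$ for
$0 \leqslant k \leqslant M$. The recurrence
$\xi P_k = P_{k+1} + u P_k + k \theta P_{k-1}$ and Lemma \ref{lem:product}
give
\[
\begin{split}
  E_k ={}& \mathrm{D} f_k + f_{k-1} \mathrm{D} u
    + \tfrac{1}{2} f_{k-2} \mathrm{D} \theta
    + (k+1) \big( \partial_x f_{k+1} + f_k \partial_x u
      + \tfrac{1}{2} f_{k-1} \partial_x \theta \big) \\
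  &+ \theta \big( \partial_x f_{k-1} + f_{k-2} \partial_x u
      + \tfrac{1}{2} f_{k-3} \partial_x \theta \big).
\end{split}
\]
Hence
\begin{gather*}
  E_0 = \mathrm{D} \rho + \rho\, \partial_x u, \qquad
  \frac{E_1}{\rho} = \mathrm{D} u + \frac{\theta}{\rho} \partial_x \rho
    + \partial_x \theta, \\
  \frac{2 E_2}{\rho} = \mathrm{D} \theta + 2 \theta\, \partial_x u
    + \frac{6}{\rho} \partial_x f_3,
\end{gather*}
and, for $3 \leqslant k \leqslant M$,
\begin{multline*}
  E_k - \frac{f_{k-1} E_1 + f_{k-2} E_2}{\rho}
  = \mathrm{D} f_k - \frac{\theta f_{k-1}}{\rho} \partial_x \rho
    + (k+1) f_k\, \partial_x u \\
  + \frac{(k-1) f_{k-1} + \theta f_{k-3}}{2} \partial_x \theta
    - \frac{3 f_{k-2}}{\rho} \partial_x f_3
    + \theta\, \partial_x f_{k-1} + (k+1) \partial_x f_{k+1}.
\end{multline*}
These are linear combinations of the left hand sides of \eqref{eq:moments},
and their time derivative terms form the vector $\partial_t \bw$. The matrix
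of the combination is therefore $\bJ$, and they are the rows of
\eqref{eq:open}. They coincide with the equations from which $\bA_M$ is read
off in \cite{CFL}.
\end{remark}

\section{Hyperbolic moment system} \label{sec:hyperbolic}

\subsection{Construction and uniqueness}
By Lemma \ref{lem:companion}, the closure
$\avg{P_{M+1}\, \partial_x f} = 0$ has the characteristic polynomial
$P_{M+1}$. This closure turns out to be the regularization of \cite{CFL},
which is defined through the term
\[
  \RM = (M+1) \left( f_M\, \partial_x u
    + \tfrac{1}{2} f_{M-1}\, \partial_x \theta \right).
\]

\begin{theorem}[{\cite[Section 4.1 and Theorem 2]{CFL}}] \label{thm:hyp}
Let $M \geqslant 2$, and let $c_1, \dots, c_{M+1}$ be the zeros of
$\He_{M+1}$. At every state with $\rho, \theta > 0$, the system
\begin{equation} \label{eq:HME}
  \partial_t \bw + \bA_M\, \partial_x \bw - \RM\, \be_{M+1} = 0
\end{equation}
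is strictly hyperbolic, with the characteristic speeds
$s_j = u + c_j \sqrt{\theta}$. Its coefficient matrix $\hat{\bA}_M$ is the
only matrix with these eigenvalues which agrees with $\bA_M$ outside the
last row.
\end{theorem}

\begin{proof}
The system \eqref{eq:HME} is \eqref{eq:open} with the closure
\[
  \partial_x f_{M+1} + f_M\, \partial_x u
  + \tfrac{1}{2} f_{M-1}\, \partial_x \theta = 0.
\]
(For $M = 2$ the value of $\kappa$ is immaterial, since $f_1 = f_2 = 0$.) By
Lemma \ref{lem:product}, this closure is
$\avg{P_{M+1}\, \partial_x f} = 0$. By Lemma \ref{lem:companion},
$|\lambda \bI - \hat{\bA}_M| = P_{M+1}(\lambda)$. The zeros of $\He_{M+1}$
are real and simple \cite[Theorem 3.3.1]{Szego}, so the $M+1$ eigenvalues
$s_j$ are real and distinct.

For the uniqueness, take any closure \eqref{eq:closure}. Since
$\partial_x \bw = \avg{\bJ \bv\, \partial_x f}$, the identity \eqref{eq:key}
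shows that it is $\avg{\chi\, \partial_x f} = 0$ with
\[
  \chi(\xi) = \chi_G(\xi) - (M+1)!\, \bb^T \bJ \bv(\xi).
\]
By Lemma \ref{lem:companion}, $\chi$ is its characteristic polynomial. As
$\bJ$ is invertible, $\chi$ determines $\bb$.
\end{proof}

\subsection{Characteristic fields}
The eigenvectors come from the same two lemmas. Define the vector of
polynomials $\br = (r_0, \dots, r_M)^T$ by
\begin{gather*}
  r_0 = \rho, \qquad r_1 = P_1, \qquad r_2 = P_2, \\
  r_k = \frac{\rho}{k!} P_k - f_{k-1} P_1 - \frac{1}{2} f_{k-2} P_2,
  \qquad 3 \leqslant k \leqslant M.
\end{gather*}

\begin{theorem}[cf.\ {\cite[Theorem 3]{CFL}}] \label{thm:eigenvector}
For any closure, and any eigenvalue $\lambda$ of its coefficient matrix,
$\br(\lambda)$ is a corresponding right eigenvector. In particular,
$\hat{\bA}_M \br(s_j) = s_j \br(s_j)$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:product} says that
$\rho\, \partial_x \bw = \avg{\br\, \partial_x f}$. The entries of $\br$ have
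degree at most $M$, and $\partial_x \bw = \bJ\, \partial_x \bmo$ with
$\partial_x \bmo$ arbitrary, so $\br = \rho \bJ \bv$. By the preceding proof,
every closure has the form required in Lemma \ref{lem:companion}. If
$\chi(\lambda) = 0$, then \eqref{eq:C} gives
$\bC \bv(\lambda) = \lambda \bv(\lambda)$, and \eqref{eq:similar} finishes
the proof.
\end{proof}

As in \cite{CFL}, it follows that
$\nabla_{\bw} s_j \cdot \br(s_j) = \frac{1}{2} c_j (c_j^2 + 1)
\sqrt{\theta}$. The $j$-th field of \eqref{eq:HME} is thus linearly
degenerate if $c_j = 0$, and genuinely nonlinear otherwise.

\section{Concluding remarks} \label{sec:conclusion}
Grad's system and its regularization differ in where the derivative is
placed:
\[
  \partial_x \avg{P_{M+1} f} = 0 \quad \text{(Grad)}, \qquad\qquad
  \avg{P_{M+1}\, \partial_x f} = 0 \quad \text{(Cai--Fan--Li)}.
\]
The second relation displays its own characteristic polynomial. The first
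differs from it by $\avg{f\, \partial_x P_{M+1}}$, and this single term
accounts for both the quadratic correction in \eqref{eq:cp} and the
regularization term $\RM$.

\end{document}
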